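# Word equations in lattices: verbal closedness and undecidable word images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that over an irreducible centreless lattice of higher rank, every finite system of equations can be replaced, up to automorphisms, by one equation $w(x)=h$ in which $w$ has no coefficients. We deduce that an irreducible lattice in a semisimple Lie group is strongly verbally closed if and only if its centre is a direct factor. For $n\ge3$ we determine the verbally closed subgroups of $\mathrm{SL}_n(\mathbb Z)$, and we construct a word whose set of values in $\mathrm{SL}_n(\mathbb Z)$ is not recursive.

## 1. Introduction

A *word* is an element of a free group, and $w[H]$ denotes its set of values in a group $H$. A subgroup $\Gamma\le H$ is *verbally closed* if $w[H]\cap\Gamma=w[\Gamma]$ for every word $w$. It is *algebraically closed* if every finite system of equations with coefficients in $\Gamma$ that is solvable in $H$ is solvable in $\Gamma$. A group is *strongly verbally closed* if it is algebraically closed in every group in which it is verbally closed.

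Retracts are algebraically closed. The converse holds for finitely generated $\Gamma\le H$ when $H$ is finitely presented or $\Gamma$ is linear [MR, Proposition 2.2].

### Previous results

Myasnikov and Roman'kov [MR] proved that verbally closed subgroups of free groups of finite rank are retracts, and asked what happens in other groups. Free groups [KM] and nontrivial free products [Maz] were later shown to be strongly verbally closed. Bogopolski [B] proved this for all acylindrically hyperbolic groups without nontrivial finite normal subgroups, and so solved Problem 5.2 of [MR]. For finite groups see [KMO]. In the other direction, Denissov and Klyachko [DK] showed that $\mathrm{SL}_n(\mathbb Z)$ is not strongly verbally closed for even $n$.

Higher rank lattices are not acylindrically hyperbolic. To my knowledge, no irreducible one was known to be strongly verbally closed.

Lubotzky [L] described the sets of word values in finite simple groups. Much less is known for arithmetic groups. Words have bounded width in $\mathrm{SL}_n(\mathbb Z)$ for $n\ge3$ [AM], and the local-global principle for commutators can fail in $\mathrm{SL}_2(\mathbb Z[1/p])$ [GMS]. Undecidability over $\mathrm{SL}_n(\mathbb Z)$, $n\ge 3$, is known for *systems* of equations *with coefficients*; see [BMP].

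### New results

Call a finitely generated group $\Gamma$ **rigid** if it is a Zariski dense subgroup of a connected adjoint simple complex algebraic group $G$ and $H^1(\Gamma,\operatorname{Lie}G)=0$. A group is *co-Hopfian* if all its injective endomorphisms are surjective. Irreducible centreless lattices of higher rank have both properties (§6).

**Theorem A.** *Let $\Gamma$ be rigid and let $a\in\Gamma^m$ generate $\Gamma$. There is a word $w$ such that every solution $x\in\Gamma^m$ of $w(x)=w(a)$ is the image of $a$ under an injective endomorphism of $\Gamma$. If $\Gamma$ is also co-Hopfian, then it is strongly verbally closed.*

**Theorem B.** *Let $\Lambda$ be an irreducible lattice in a connected semisimple Lie group with finite centre and no compact factors. Then $\Lambda$ is strongly verbally closed if and only if its centre is a direct factor. In particular, $\mathrm{SL}_n(\mathbb Z)$ is strongly verbally closed if and only if $n$ is odd.*

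Thus $\mathrm{SL}_3(\mathbb Z)$ is a retract of every finitely generated group in which it is verbally closed.

**Theorem C.** *For $n\ge3$, the only verbally closed subgroups of $\mathrm{SL}_n(\mathbb Z)$ are the trivial subgroup and the whole group.*

Write $e_{il}(\lambda)$ for the elementary matrices, and let $\mathbb N=\{0,1,2,\dots\}$.

**Theorem D.** *Let $n\ge3$ and let $S\subseteq\mathbb N$ be recursively enumerable. There are a word $\omega$ and positive integers $q,d$ such that, for all $r\in\mathbb N$,*
$$e_{12}(q+dr)\in\omega[\mathrm{SL}_n(\mathbb Z)]\iff r\in S.$$

Hence some fixed word has a non-recursive set of values in $\mathrm{SL}_n(\mathbb Z)$. Since $e_{12}(\lambda)$ is conjugate to its inverse, no algorithm decides whether a given element has $\omega$-length one. The difficulty of computing verbal length was one of the motivations of [MR]. Taking $S=\mathbb N\setminus\{0\}$ gives an element that is an $\omega$-value in every finite quotient of $\mathrm{SL}_n(\mathbb Z)$ but not in the group itself.

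### Method

Over $\mathbb C$, the fibres of word maps have large dimension. We embed $\Gamma$ in a compact $p$-adic group and construct a fibre whose points in that group all lie in the conjugacy orbit of $a$. There are three steps.

1. Rigidity supplies many words that are constant to high order in the directions transverse to the orbit (§3).
2. From these we build a word that behaves like a bump function around the orbit (§4).
3. We multiply by a relator whose leading term is an anisotropic form, the $p$-adic substitute for a sum of squares (§5).

## 2. The $p$-adic setting

In §§2–5, $\Gamma$ is rigid and $a=(a_1,\dots,a_m)$ generates it. Let $F$ be the free group on $x_1,\dots,x_m$, and let $R=\{u\in F:u(a)=1\}$. We regard $G$ as a group of $N\times N$ matrices through its adjoint representation.

Let $k$ be the field generated by the traces of elements of $\Gamma$. By Vinberg's theorem [V], $G$ and its Lie algebra are defined over $k$, with $\Gamma\le G(k)$. Let $\mathfrak g$ be the Lie algebra over $k$, and fix a basis of it. We recall two standard facts.

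First, $k$ is a number field. It is finitely generated, so otherwise some derivation $\partial$ of $\mathbb C$ is nonzero on $k$. Apply $\partial$ to matrix entries in a Chevalley basis. Then $\gamma\mapsto(\partial\gamma)\gamma^{-1}$ is a cocycle with values in $\operatorname{Lie}G$. It is a coboundary, so $\partial\gamma=X\gamma-\gamma X$ for some matrix $X$. Thus $\partial$ kills all traces, a contradiction.

Second,
$$\operatorname{span}_{\mathbb Q}\Gamma=\operatorname{Mat}_N(k).\tag{1}$$
Indeed, the $k$-span is $\operatorname{Mat}_N(k)$ by Burnside's theorem. So the $\mathbb Q$-span is a finite-dimensional prime algebra, hence simple, with centre $k_0\subseteq k$. Extending its scalars from $k_0$ to $k$ gives $\operatorname{Mat}_N(k)$. Traces of elements of $\Gamma$ are therefore reduced traces and lie in $k_0$. Hence $k_0=k$, which proves (1).

Choose a large odd prime $p$ that splits in $k$, and embed $k$ in $\mathbb Q_p$. By (1) and finite generation, we may assume that
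$$\Gamma\le \mathrm{GL}_N(\mathbb Z_p),\qquad \operatorname{span}_{\mathbb Z_p}\Gamma=\operatorname{Mat}_N(\mathbb Z_p).\tag{2}$$
Absolute values of scalars are $p$-adic, and vectors and matrices carry the maximum norm. Put $\mathfrak g_p=\mathfrak g\otimes_k\mathbb Q_p$, and define compact groups
$$K=G(\mathbb Q_p)\cap \mathrm{GL}_N(\mathbb Z_p),\qquad K^+=\operatorname{Aut}(\mathfrak g_p)\cap \mathrm{GL}_N(\mathbb Z_p).$$
The group $K^+$ acts isometrically on $K^m$ by simultaneous conjugation.

Choose a $k$-linear complement $T$ in $\mathfrak g^m$ to $\{(Y-a_iY)_i:Y\in\mathfrak g\}$. Put $D=\dim T=(m-1)N>0$. A basis of $T$ gives a linear parametrization $s\mapsto(X_1(s),\dots,X_m(s))$, where $s=(s_1,\dots,s_D)$. Scale the basis so that $\|\operatorname{ad}X_i(s)\|\le |s|/p$, and set
$$x(s)=\bigl(\exp(\operatorname{ad}X_i(s))\,a_i\bigr)_{i=1}^m\in K^m\qquad(s\in\mathbb Z_p^D).$$
For every $u\in F$, the entries of $u(x(s))$ are convergent power series with coefficients in $k\cap\mathbb Z_p$.

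For $0<\delta\le1$, let $\Omega_\delta$ be the set of $K^+$-conjugates of the tuples $x(s)$ with $|s|\le\delta$. By the choice of $T$ and the inverse function theorem, $\Omega_\delta$ is a neighbourhood of the orbit $K^+\cdot a$ in $K^m$.

## 3. Flat words

We state the first lemma with parameters, for use in §8. Let $B$ be a commutative $k$-algebra, let $s$ be a finite list of variables, and let $\mathfrak m=(s)\subset B[[s]]$. Let
$$\pi:\mathcal F\to\operatorname{Aut}_{B[[s]]}(\mathfrak g\otimes_k B[[s]])$$
be a group homomorphism, and let $\pi_0$ be its constant term. Define subgroups
$$\mathcal R=\ker\pi_0,\qquad \mathcal F_d=\{u:\pi(u)\equiv\pi_0(u)\bmod\mathfrak m^d\},\qquad \mathcal R_d=\mathcal R\cap\mathcal F_d.$$
All derivations of $\mathfrak g$ are inner. So for $u\in\mathcal F_d$ there is a unique $c_d(u)\in V_d:=\mathfrak g\otimes_k\mathfrak m^d/\mathfrak m^{d+1}$ with
$$\pi(u)\equiv(1+\operatorname{ad}c_d(u))\,\pi_0(u)\pmod{\mathfrak m^{d+1}}.$$
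We have $c_d(uv)=c_d(u)+\pi_0(u)c_d(v)$. In particular, $c_d(\mathcal R_d)$ is an additive group that is stable under $\pi_0(\mathcal F_d)$.

**Lemma 1.** *Suppose that $c_1(\mathcal R)$ spans $V_1$ over $\mathbb Q$. Then for every $d\ge1$:*

(a) *$\mathcal R_d$ contains the $d$-th term of the lower central series of $\mathcal R$, and $c_d(\mathcal R_d)$ spans $V_d$ over $\mathbb Q$.*

(b) *If $\pi_0(u)$ satisfies a nonzero polynomial over $\mathbb Q$, then some positive power of $\pi_0(u)$ lies in $\pi_0(\mathcal F_d)$.*

*Proof.* (a) If $\rho\in\mathcal R$ and $\rho'\in\mathcal R_d$, then $[\rho,\rho']\in\mathcal R_{d+1}$ and $c_{d+1}([\rho,\rho'])=[c_1(\rho),c_d(\rho')]$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the claim follows by induction.

(b) We have $\mathcal F_1=\mathcal F$. By induction, it suffices to take $u\in\mathcal F_d$ with $\theta=\pi_0(u)$ algebraic over $\mathbb Q$, and to find a positive power of $\theta$ in $\pi_0(\mathcal F_{d+1})$.

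Put $c=c_d(u)$ and $A=\mathbb Z[\theta^{\pm1}]c$. By (a), $bc\in c_d(\mathcal R_d)$ for some integer $b\ge1$. Hence $bA\subseteq c_d(\mathcal R_d)$. The group $A$ lies in a finite-dimensional rational vector space, so $A/bA$ is finite.

Let $j$ be the order of the permutation $y\mapsto c+\theta y$ of $A/bA$. Then
$$c_d(u^j)=c+\theta c+\dots+\theta^{j-1}c\in bA.$$
Choose $\rho\in\mathcal R_d$ with $c_d(\rho)=-c_d(u^j)$. Then $\rho u^j\in\mathcal F_{d+1}$ and $\pi_0(\rho u^j)=\theta^j$. ∎

Apply this to $B=k$, $\mathcal F=F$ and $\pi(u)=u(x(s))$, writing $F_d,R_d$ for the resulting subgroups. We check the hypothesis.

By (1), the rational span of $c_1(R)$ is a $\operatorname{Mat}_N(k)$-submodule of $V_1=\operatorname{Hom}_k(T,\mathfrak g)$. Such a submodule consists of all maps that vanish on its common kernel. If $X\in T$ lies in this kernel, then the cocycle $u\mapsto c_1(u)(X)$ descends to $\Gamma$ and sends $a_i$ to $X_i$. It is a coboundary, so $X=0$ by the choice of $T$. Thus Lemma 1 applies.

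Integrality of the power series gives
$$\|u(x(s))-u(a)\|\le|s|^d\qquad(u\in F_d,\ s\in\mathbb Z_p^D).\tag{3}$$

Put $E=F_{D+1}$. Since $k$ is a number field, Lemma 1(b) shows that $E(a)=\{u(a):u\in E\}$ contains a positive power of every element of $\Gamma$.

**Lemma 2.** *The group $E(a)$ is Zariski dense in $G$. If $x\in K^m$ and $\operatorname{tr}u(x)=\operatorname{tr}u(a)$ for all $u\in E$, then $x\in K^+\cdot a$.*

*Proof.* Consider the identity components of the Zariski closures of the cyclic subgroups of $\Gamma$. They generate a closed subgroup normalized by $\Gamma$. This subgroup is nontrivial, since $\Gamma$ is infinite and virtually torsion-free. So it equals $G$. It follows that

$(*)$ every subgroup of $G$ that contains a positive power of each element of $\Gamma$ is Zariski dense.

This proves the first claim.

The representation $u\mapsto u(a)$ of $E$ is therefore absolutely irreducible. Equality of traces gives $\alpha\in \mathrm{GL}_N(\mathbb Q_p)$ with $\alpha u(x)\alpha^{-1}=u(a)$ for all $u\in E$. By density, $\alpha$ normalizes $G$, and hence $\operatorname{ad}\mathfrak g_p$. By Schur's lemma we may rescale $\alpha$ so that $\alpha\in\operatorname{Aut}(\mathfrak g_p)$. Put $x'=\alpha x\alpha^{-1}$.

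By Lemma 1(a), $R(x')$ is nilpotent. It is normal in the Zariski dense group $F(x')$, so it is trivial. Hence $a_i\mapsto x_i'$ defines a homomorphism $\psi:\Gamma\to G(\mathbb Q_p)$ that fixes $E(a)$ pointwise.

For $\gamma,\beta\in\Gamma$, choose $j\ge1$ such that both $\beta^j$ and $\gamma\beta^j\gamma^{-1}$ lie in $E(a)$. Applying $\psi$ shows that $\gamma^{-1}\psi(\gamma)$ commutes with $\beta^j$. By $(*)$, the element $\gamma^{-1}\psi(\gamma)$ is central in $G$, hence trivial. Thus $x'=a$.

Finally, (2) gives $\alpha^{-1}\operatorname{Mat}_N(\mathbb Z_p)\alpha\subseteq\operatorname{Mat}_N(\mathbb Z_p)$, so $\alpha\in\mathbb Q_p^\times \mathrm{GL}_N(\mathbb Z_p)$. Since $\alpha$ preserves the Killing form, $\det\alpha=\pm1$. Therefore $\alpha\in K^+$. ∎

## 4. Words that act as bump functions

For a continuous function $f:K^m\to\operatorname{Mat}_N(\mathbb Q_p)$, put
$$[f]=\sup_{0\ne s\in\mathbb Z_p^D}\frac{\|f(x(s))-f(a)\|}{|s|^{D+1}},\qquad \|f\|_*=\max(\|f\|_\infty,[f]).$$
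We have $[fg]\le\max([f]\|g\|_\infty,\|f\|_\infty[g])$. So the functions of finite norm form an ultrametric Banach algebra $\mathfrak B$. We regard words as functions on $K^m$. By (3), every word in $E$ has norm one.

Let $\nu=p\cdot\#\mathrm{GL}_N(\mathbb F_p)$, and let $F^\nu$ be the subgroup generated by $\nu$-th powers. Since $\|u^{\nu/p}-1\|_\infty\le1/p$, the binomial formula gives
$$\|u^{\nu p^i}-1\|_*\le p^{-i-1}\qquad(u\in E,\ i\ge0).\tag{4}$$
The same estimate holds in the supremum norm for every word.

Fix a word $v$ that is the $\nu$-th power of an element of $E$ and satisfies $v(a)\ne1$. By (4), the series $\log v$ converges in $\mathfrak B$. Its values are derivations, so $\log v=\operatorname{ad}\xi$ for a function $\xi:K^m\to\mathfrak g_p$. Put $\Xi=\log v(a)$. Then $0<\|\Xi\|\le1/p$.

**Proposition 3.** *There is a constant $L\ge1$ with the following property. Let $\delta,\varepsilon\in(0,1]$. There is a $K^+$-invariant set $U$ with $a\in U\subseteq\Omega_\delta$ and, for every sufficiently large $j$, a product $W$ of $E$-conjugates of powers of $v$, such that $f=p^{-j}(W-1)$ satisfies:*

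(i) $\|f(a)-\Xi\|\le\varepsilon$;

(ii) *$\|f(x)\|\le\varepsilon$ for $x\notin U$;*

(iii) *$\|f(x(s))-f(a)\|\le L|s|^{D+1}$ whenever $x(s)\in U$.*

It is essential that $L$ does not depend on $\delta$.

*Proof.* Let $\mathcal A\subseteq\mathfrak B$ be the $\mathbb Q_p$-span of $E$. Let $\mathcal T\subseteq\mathfrak B$ be the algebra of scalar functions generated by the traces $\operatorname{tr}u$, $u\in E$.

*Step 1. There is $P\in\mathcal A$ with $P(a)=1$ and $\mathcal TP\subseteq\mathcal A$.* We use Razmyslov's trace trick [Raz]. Put $l=N^2$ and consider the Capelli polynomial
$$\operatorname{Cap}(Z;Y)=\sum_{\sigma\in S_l}\operatorname{sgn}(\sigma)\,Y_0Z_{\sigma(1)}Y_1\cdots Z_{\sigma(l)}Y_l.$$
It is alternating and multilinear in the $l$ arguments $Z_i$, and $\operatorname{Mat}_N$ has dimension $l$. Left multiplication by a matrix $u$ has trace $N\operatorname{tr}u$. Hence
$$\sum_{i=1}^l\operatorname{Cap}(Z_1,\dots,uZ_i,\dots,Z_l;Y)=N\operatorname{tr}(u)\operatorname{Cap}(Z;Y).$$
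So the values of $\operatorname{Cap}$ on $\mathcal A$ span an ideal $\mathcal I$ of $\mathcal A$ with $\mathcal T\mathcal I\subseteq\mathcal I$.

By Lemma 2, evaluation at $a$ maps $\mathcal A$ onto $\operatorname{Mat}_N(\mathbb Q_p)$. The Capelli polynomial does not vanish on this algebra: take the $Z_i$ to be the matrix units, and choose matrix units $Y_i$ so that exactly one term survives. Thus $\mathcal I(a)$ is a nonzero ideal, and it contains $1$. This gives $P$.

If $A=\sum c_iu_i\in\mathcal A$, then
$$\operatorname{ad}(A\xi)=\sum c_i\,u_i(\log v)u_i^{-1}\in\mathfrak B.\tag{5}$$
Put $f_0=\operatorname{ad}(P\xi)$ and $L=\max(1,\|f_0\|_*)$. Note that $f_0(a)=\Xi$.

*Step 2. A cutoff.* By Lemma 2 and compactness, there are a finite tuple $\tau$ of traces of words in $E$ and a ball around $\tau(a)$ whose preimage $U$ lies in $\Omega_\delta$. The indicator function of a $p$-adic ball is continuous. So the $p$-adic Weierstrass approximation theorem gives $\varphi_0\in\mathcal T$ with $\|\varphi_0-1_U\|_\infty\le1/p$.

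Let $\varphi=\varphi_0^{p^i}$. As $i\to\infty$, this converges uniformly to $1_U$. For $y,y'\in1+p\mathbb Z_p$ we have $|y^p-y'^p|\le|y-y'|/p$. Therefore
$$|\varphi(x(s))-\varphi(a)|\le p^{-i}[\varphi_0]\,|s|^{D+1}\qquad\text{whenever }x(s)\in U.$$
For large $i$, the function $\varphi f_0$ thus satisfies (i)–(iii). These conditions survive any perturbation of $\|\cdot\|_*$-norm at most $\varepsilon$.

*Step 3. Passing to words.* Since $\varphi P\in\mathcal A$, the function $\varphi f_0$ has the form (5). After a small perturbation we may assume that all $c_i$ lie in $\mathbb Z[1/p]$. For large $j$, put
$$W=\prod_i u_iv^{p^jc_i}u_i^{-1}=\prod_i\exp\bigl(p^jc_i\,u_i(\log v)u_i^{-1}\bigr).$$
As $j\to\infty$, the function $p^{-j}(W-1)$ converges in $\mathfrak B$ to $\sum c_iu_i(\log v)u_i^{-1}$. ∎

## 5. Proof of Theorem A

Define the class function $\chi(g)=\operatorname{tr}\bigl((g-1)^2\bigr)$.

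**Proposition 4.** *There are a word $w\in F^\nu$, with $h=w(a)\ne1$, and a constant $\kappa>0$ with the following property. Every $x\in K^m$ with $\|w(x)-1\|=\|h-1\|$ is $K^+$-conjugate to a tuple $x(s)$ for which*
$$\|w(x(s))-h\|\le|s|^D,\qquad |\chi(w(x(s)))-\chi(h)|=\kappa|s|^D.$$

*Proof.* Lift the norm form of $\mathbb F_{p^D}/\mathbb F_p$ to a homogeneous polynomial $Q\in\mathbb Z[s]$ of degree $D$. It has no nontrivial zero modulo $p$, so $|Q(s)|=|s|^D$ on $\mathbb Q_p^D$.

The Killing form is nondegenerate, so some $\eta\in\mathfrak g$ has $\operatorname{tr}(\Xi\operatorname{ad}\eta)\ne0$. By Lemma 1(a), after multiplying $\eta$ by a positive integer, there is $\rho\in R_D$ with $c_D(\rho)=Q(s)\eta$. Replace $\rho$ by a power, and $\eta$ by the corresponding multiple, so that $\rho\in F^\nu$ and $\|\rho-1\|_\infty<\|\Xi\|$. Integrality of the power series $\rho(x(s))$ gives $\|\operatorname{ad}\eta\|\le1$. Put
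$$\kappa_0=|\operatorname{tr}(\Xi\operatorname{ad}\eta)|,\qquad\text{so that}\quad 0<\kappa_0\le\|\Xi\|.$$

Apply Proposition 3 with $\delta<\kappa_0/L^2$, $\varepsilon<\kappa_0$ and $p^{-j}<\kappa_0$. From now on we use only that $W\in E\cap F^\nu$ and that (i)–(iii) hold. Set
$$w=W\rho^{p^j},\qquad h=w(a)=W(a)=1+p^jf(a).$$
Then $w\in F_D\cap F^\nu$, so (3) gives the first estimate. By (i), $\|h-1\|=p^{-j}\|\Xi\|$.

Write $\rho^{p^j}=1+p^jg$. The binomial formula gives $\|g-(\rho-1)\|\le\|\rho-1\|^2$ at every point. Consequently
$$\|g\|_\infty<\|\Xi\|,\qquad \|g(x(s))-Q(s)\operatorname{ad}\eta\|\le|s|^{D+1}.$$

We have $w=1+p^j(f+Wg)$. By (ii), $\|w(x)-1\|<\|h-1\|$ for $x\notin U$. So a tuple as in the statement lies in $U$, and it is conjugate to some $x(s)\in U$ with $|s|\le\delta$. At this point, (iii) and (3) give
$$(f+Wg)(x(s))=f(a)+Q(s)\,h\operatorname{ad}\eta+\Delta,\qquad\|\Delta\|\le L|s|^{D+1}.$$
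Square and take traces:
$$p^{-2j}\bigl(\chi(w(x(s)))-\chi(h)\bigr)=2Q(s)\operatorname{tr}\bigl(f(a)\,h\operatorname{ad}\eta\bigr)+\Delta',\qquad|\Delta'|\le L^2|s|^{D+1}.$$
Since $\|f(a)h-\Xi\|<\kappa_0$ and $p$ is odd, the main term has absolute value $\kappa_0|s|^D$. For $0<|s|\le\delta$, this exceeds $|\Delta'|$. The proposition follows with $\kappa=p^{-2j}\kappa_0$. ∎

*Proof of Theorem A.* Suppose that $x\in\Gamma^m$ and $w(x)=h$. Proposition 4 forces $s=0$, so $x=\alpha a\alpha^{-1}$ for some $\alpha\in K^+$. Conjugation by $\alpha$ is the required injective endomorphism.

Now let $\Gamma$ be co-Hopfian, with generating tuple $b$. Any finite system of equations over $\Gamma$ has the form $\sigma(b,t)=(1,\dots,1)$, where $\sigma(y,t)$ is a tuple of words. Apply the first part to the generating tuple $a=(b,1,\dots,1)$, and consider the single equation
$$w(y,\sigma(y,t))=h.\tag{6}$$
A solution $t$ of the system in any overgroup gives the solution $(b,t)$ of (6). Conversely, if $(y,t)$ solves (6) in $\Gamma$, then $(y,\sigma(y,t))=\phi(b,1,\dots,1)$ for an automorphism $\phi$ of $\Gamma$. Then $\phi^{-1}(t)$ solves the system. Hence $\Gamma$ is algebraically closed wherever it is verbally closed. ∎

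## 6. Proof of Theorem B

Let $\mathcal G$ be the ambient Lie group, let $Z$ be the centre of $\Lambda$, and put $\Gamma=\Lambda/Z$. We use the following classical facts.

* The group $\Lambda$ is finitely presented, and $Z=\Lambda\cap Z(\mathcal G)$ is finite. By irreducibility and Borel density, the action on a simple ideal of $\operatorname{Lie}\mathcal G\otimes\mathbb C$ embeds $\Gamma$ as a Zariski dense subgroup of an adjoint simple group $G$. See [Rag, Mar].
* If $\mathcal G$ is not locally isomorphic to $\mathrm{SL}_2(\mathbb R)$ or $\mathrm{SL}_2(\mathbb C)$, then $H^1(\Gamma,\operatorname{Lie}\mathcal G)=0$. This is due to Weil for cocompact lattices [W], to Garland and Raghunathan in rank one [GR], and to Margulis in higher rank [Mar, Chapter IX].
* Under the same assumption, $\Gamma$ is co-Hopfian (Prasad [P]).

Outside the two excluded cases, $\Gamma$ is therefore strongly verbally closed by Theorem A. In the excluded cases, $\Gamma$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup. It is then strongly verbally closed by [B].

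**Sufficiency.** Suppose that $\Lambda=Z\times\Gamma$ is verbally closed in $H$. To test a given system we may assume that $H$ is finitely generated. The retract $\Gamma$ of $\Lambda$ is verbally closed in $H$. So there is a retraction $H\to\Gamma$. It kills $Z$, because $\Gamma$ is centreless.

Verbal closedness for the words $y^q[y_1,y_1']\cdots[y_l,y_l']$, $q\ge0$, shows that $\Lambda^{\rm ab}$ embeds in $H^{\rm ab}$ as a pure subgroup. It is therefore a direct summand, and the projection $\Lambda\to Z$ extends to $H$. Together, the two maps give a retraction $H\to Z\times\Gamma$.

**Necessity.** We adapt a construction used for finite groups in [KMO]. Suppose that $\Lambda$ is strongly verbally closed. For a prime $\ell$ dividing $\#Z$, let $A=\{c\in Z:c^\ell=1\}$. Take a finite $\mathbb F_\ell$-vector space $V$ with $\dim V>\dim A$, and put $I=V\setminus\{0\}$.

View $\operatorname{Hom}(V,A)$ as a central subgroup of $\Lambda^I$, and let $H$ be the quotient. Every element of $\operatorname{Hom}(V,A)$ has a trivial coordinate. So the diagonal copy of $\Lambda$ embeds in $H$. It is verbally closed: lift a solution of $w(x)=g$ to $\Lambda^I$, and project to a coordinate where the error is trivial.

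Since $H$ is finitely presented, there is a retraction $H\to\Lambda$. It is given by endomorphisms $\rho_i$ of $\Lambda$, $i\in I$, with commuting images and with $\prod_i\rho_i(g)=g$. Each image is normal in $\Lambda$, so its Zariski closure in $G$ is trivial or all of $G$. The images commute, so all the $\rho_i$ except one, say $\rho_j$, take values in $Z$.

Choose a linear functional on $V$ with value $1$ at $j$. Represent its values by integers $n_i$, with $n_j=1$. For $c\in A$, the tuple $(c^{n_i})_i$ is trivial in $H$. Hence
$$c=\prod_{i\ne j}\rho_i(c)^{1-n_i}.$$
The right side defines a homomorphism $\Lambda\to Z$ that is the identity on $A$. Take its $\ell$-primary component, and multiply these components over all $\ell$. The result is a homomorphism $\psi:\Lambda\to Z$ that is injective on $Z$. So $\Lambda=Z\times\ker\psi$.

Finally, $\mathrm{SL}_n(\mathbb Z)$ is centreless for odd $n$. For even $n$, its centre $\{\pm1\}$ is not a direct factor, because $-1$ is a square. ∎

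## 7. Prescribed values and Theorem C

From now on $n\ge3$, and $\Gamma=\mathrm{PSL}_n(\mathbb Z)$ is the quotient of $\mathrm{SL}_n(\mathbb Z)$ by its centre. It is rigid and co-Hopfian. We take $k=\mathbb Q$, the standard basis of $\mathfrak{sl}_n(\mathbb Z)$, and $p\nmid 2n$. Norms and traces still refer to the adjoint representation.

Let $\Gamma(q)$ be the image of the principal congruence subgroup of level $q$. That subgroup is the normal closure of $e_{12}(q)$ (Mennicke [Me]). Moreover, the elements $e_{il}(q)$ generate a group containing $\Gamma(q^2)$ (Tits [T]).

A product of $\nu$-th powers in $\mathrm{SL}_n(\mathbb Z)$ lies in the congruence subgroup of level $p$, which embeds in $\Gamma$. So if a word $w$ is a product of $\nu$-th powers and $g\equiv1\pmod p$, then $w(x)=g$ holds in $\mathrm{SL}_n(\mathbb Z)$ exactly when it holds in $\Gamma$. This lets us work in $\Gamma$.

**Lemma 5.** *Let $\gamma\in\Gamma$ have infinite order. In Proposition 4 one can take $h$ to be a positive power of $\gamma$.*

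*Proof.* The group $E(a)$ contains powers of all elementary matrices, so it contains some $\Gamma(q_0)$. Write $\Gamma$ as a finite union of cosets $E(a)g_l$, and choose $v_l\in E$ with $v_l(a)=g_le_{12}(q_0)g_l^{-1}$. Put $q_1=\nu q_0$.

By Mennicke's theorem, $\Gamma(q_1p^i)$ is generated by the $E(a)$-conjugates of the elements $v_l(a)^{\nu p^i}$. By (4), each of its elements equals $u(a)$ for some $u\in E\cap F^\nu$ with $\|u-1\|_*\le p^{-i-1}$.

Suppose a matrix in $\mathrm{SL}_n(\mathbb Z)$ is $1$ modulo $p$ and has adjoint image $1$ modulo $p^b$. Then it is scalar modulo $p^b$, and hence is $1$ modulo $p^b$ because $p\nmid n$. It follows that every $g\in\Gamma(q_1)$ can be written as
$$g=u(a),\qquad u\in E\cap F^\nu,\qquad \|u-1\|_*\le\|g-1\|/|q_1|.\tag{7}$$

Choose the word $v$ of §4 so that $v(a)$ is a positive power of $\gamma$ lying in $\Gamma(q_1)$. Apply Proposition 3 with $\varepsilon|q_1|$ in place of $\varepsilon$. The element $g=W(a)^{-1}v(a)^{p^j}$ lies in $\Gamma(q_1)$. Since $v(a)^{p^j}=\exp(p^j\Xi)$, condition (i) gives $\|g-1\|\le p^{-j}\varepsilon|q_1|$ for large $j$.

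Take $u$ as in (7). Then $\|Wu-W\|_*\le p^{-j}\varepsilon$, so $Wu\in E\cap F^\nu$ also satisfies (i)–(iii). Using $Wu$ in the proof of Proposition 4 gives $h=v(a)^{p^j}$. ∎

*Proof of Theorem C.* Let $H\le\mathrm{SL}_n(\mathbb Z)$ be verbally closed.

If $H$ is infinite, it contains an element $\gamma\equiv1\pmod p$ of infinite order. Lemma 5 gives an equation $w(x)=\gamma^q$ that is solvable in $\mathrm{SL}_n(\mathbb Z)$. By Proposition 4 and the co-Hopf property, every solution projects to a generating tuple of $\Gamma$. Some solution lies in $H$, so $H$ maps onto $\Gamma$. Since $\mathrm{SL}_n(\mathbb Z)$ is perfect, $H=\mathrm{SL}_n(\mathbb Z)$.

Now let $H$ be finite. Let $V$ be the verbal subgroup of $\mathrm{SL}_n(\mathbb Z)$ defined by the laws of $H$. Verbal closedness gives $H\cap V=1$, so it suffices to show that $V$ is the whole group.

The subgroup $V$ contains a congruence subgroup, by Mennicke's theorem. If $V$ is proper, then some $\mathrm{PSL}_n(\mathbb F_\ell)$ lies in the variety generated by $H$. This group is then a section of a finite direct power of $H$. Being simple, it is a section of $H$.

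By Minkowski's bound, the exponent of an odd prime $r$ in $\#H$ is at most
$$\sum_{i\ge0}\left\lfloor \frac{n}{r^i(r-1)}\right\rfloor .$$
If $\ell$ is odd, take $r=\ell$. The bound is at most $3n/4$, whereas $\ell^{n(n-1)/2}$ divides $\#\mathrm{PSL}_n(\mathbb F_\ell)$. If $\ell=2$, take $r=7$. The bound is at most $\frac76\lfloor n/6\rfloor$, whereas $7^{\lfloor n/3\rfloor}$ divides $\#\mathrm{PSL}_n(\mathbb F_2)$. Both cases are impossible. ∎

## 8. Proof of Theorem D

### Encoding $S$ by a system

This step is standard; compare [BMP]. Let
$$J=\{(1,l):l\ne1\}\cup\{(i,2):i\ne2\}.$$
The matrices that commute with $e_{il}(1)$ for all $(i,l)\in J$ are the linear combinations of $1$ and $e_{12}(1)$. An invertible matrix that commutes with a unipotent matrix up to a scalar commutes with it exactly. So the common centralizer of these elements is $e_{12}(\mathbb Z)$ in $\Gamma$, is $e_{12}(\mathbb Z_p)$ in $K$, and is the corresponding root space in $\mathfrak g$.

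Thus $e_{12}(\mathbb Z)$, and likewise $e_{23}(\mathbb Z)$, is defined in $\Gamma$ by equations. Addition on $e_{12}(\mathbb Z)$ is the group law. Multiplication is also expressible: $\mu=\lambda\lambda'$ if and only if some $t\in e_{23}(\mathbb Z)$ satisfies
$$[e_{12}(1),t]=[e_{12}(\lambda'),e_{23}(1)],\qquad [e_{12}(\lambda),t]=[e_{12}(\mu),e_{23}(1)].$$

Let $b=(e_{il}(1))_{i\ne l}$, with corresponding variables $y=(y_{il})$. By the Davis–Putnam–Robinson–Matiyasevich theorem [Mat], $S$ is Diophantine over $\mathbb Z$. So there is a tuple of words $\sigma(y,z,t)$ such that, in $\Gamma$,
$$\exists t\ \ \sigma(b,z,t)=(1,\dots,1)\iff z\in e_{12}(S).\tag{8}$$
We include the commutators $[z,y_{il}]$, $(i,l)\in J$, among the words of $\sigma$.

Let $a=(b,1,\dots,1)$, with one trivial entry for each word of $\sigma$. Proposition 4 and Lemma 5 provide $w$ and $\kappa$ with $h=e_{12}(q)$ for some $q>0$.

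### Flattening along the root subgroup

**Lemma 6.** *There are a word $\zeta(x,z)$, an integer $c\ge1$ and a constant $C\ge1$ such that:*

(a) *$\zeta(a,e_{12}(\lambda))=e_{12}(c\lambda)$ for all $\lambda\in\mathbb Z_p$.*

(b) *If $s\in\mathbb Z_p^D$, $z\in K$ and $\|[z,e_{il}(1)]-1\|\le|s|$ for all $(i,l)\in J$, then*
$$\|\zeta(x(s),z)-e_{12}(\mu)\|\le C|s|^D\quad\text{for some }\mu\in\mathbb Z_p.$$

*Proof.* Parametrize a complement of the root space in $\mathfrak g$ linearly by $X(s')$, scaled so that $\|\operatorname{ad}X(s')\|\le|s'|/p$. Put
$$z(s',\lambda)=\exp(\operatorname{ad}X(s'))\,e_{12}(\lambda).$$
We apply Lemma 1 with $B=\mathbb Q[\lambda]$, variables $(s,s')$, $\mathcal F=F*\langle z\rangle$, and $\pi(u)=u(x(s),z(s',\lambda))$.

The rational span of $\pi_0(\mathcal F)$ contains $\operatorname{Mat}_N(\mathbb Q)$ and a matrix with an entry $\lambda$. So it equals $\operatorname{Mat}_N(B)$, and the rational span of $c_1(\mathcal R)$ is a module over this ring. By §3, this module contains all terms linear in $s$. Modulo those terms,
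$$c_1([z,y_{il}])=(1-e_{il}(1))X(s')\qquad((i,l)\in J).$$
These linear maps of $s'$ have trivial common kernel. Hence the module is all of $V_1$.

Since $\pi_0(z)$ is unipotent, Lemma 1(b) gives $\zeta\in\mathcal F_D$ with $\pi_0(\zeta)=e_{12}(c\lambda)$ for some $c\ge1$. This proves (a). All the power series have coefficients in $\mathbb Z_p[\lambda]$, so for integral arguments
$$\|\zeta(x(s),z(s',\lambda))-e_{12}(c\lambda)\|\le\max(|s|,|s'|)^D.\tag{9}$$

It suffices to prove (b) for small $|s|$, since we may enlarge $C$. The elements $z(s',\lambda)$ with $s'$ small and $\lambda\in\mathbb Z_p$ form a neighbourhood of the common centralizer $e_{12}(\mathbb Z_p)$ in $K$. By compactness, $z$ has this form once $|s|$ is small. Then
$$[z,e_{il}(1)]=1+\operatorname{ad}\bigl((1-e_{il}(1))X(s')\bigr)+O(|s'|^2).$$
The linear terms have trivial common kernel, so $|s'|=O(|s|)$. Now (9) gives (b). ∎

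### The word

Choose $i$ with $Cp^{-i}<\kappa$ and $p^{-i}<|q|$. Put $M=\nu p^i$ and $d=cM$, and define
$$\omega(y,z,t)=w(x)\,\zeta(x,z)^M,\qquad\text{where }x=(y,\sigma(y,z,t)).$$
This word is a product of $\nu$-th powers, and $p$ divides $q$ and $d$. So it suffices to prove the theorem in $\Gamma$.

If $r\in S$, take $y=b$, $z=e_{12}(r)$ and $t$ as in (8). Then $x=a$ and $\omega(y,z,t)=e_{12}(q+dr)$.

Conversely, suppose that $\omega(y,z,t)=e_{12}(q+dr)$ in $\Gamma$, with $r\in\mathbb N$. We have
$$\|\zeta^M-1\|_\infty<|q|,\qquad \|e_{12}(q+dr)-1\|=|q|=\|h-1\|.$$
Hence $\|w(x)-1\|=\|h-1\|$. By Proposition 4, the pair $(x,z)$ is $K^+$-conjugate to a pair $(x(s),z_1)$ for which the estimates of that proposition hold. We show that $s=0$.

Every coordinate of $x(s)$ is within $|s|$ of the corresponding coordinate of $a$. The commutators indexed by $J$ occur in $\sigma$, so $z_1$ satisfies the hypothesis of Lemma 6(b). Let $\mu$ be given by that lemma, and put $u=e_{12}(M\mu)$ and $g=w(x(s))$.

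On matrices congruent to $1$ modulo $p$, the $p$-th power map multiplies distances by at most $1/p$. Therefore
$$\|\zeta(x(s),z_1)^M-u\|\le Cp^{-i}|s|^D.$$
Since $\chi$ is a polynomial with integer coefficients,
$$|\chi(gu)-\chi(g)-\chi(hu)+\chi(h)|\le\|g-h\|\,\|u-1\|\le p^{-i}|s|^D.$$
The elements $h$ and $hu$ are unipotent, so $\chi(h)=\chi(hu)=0$. Also $|\chi(g)|=\kappa|s|^D$. By the choice of $i$, these estimates give
$$|\chi(\omega(y,z,t))|=\bigl|\chi\bigl(g\,\zeta(x(s),z_1)^M\bigr)\bigr|=\kappa|s|^D.$$
But $\omega(y,z,t)$ is unipotent. Hence $s=0$.

Since $\Gamma$ is co-Hopfian, $x=\phi(a)$ for an automorphism $\phi$ of $\Gamma$. By (8), $\phi^{-1}(z)=e_{12}(r')$ for some $r'\in S$. Therefore
$$\phi\bigl(e_{12}(q+dr')\bigr)=e_{12}(q+dr).$$
The double centralizer in $\Gamma$ of any nontrivial element of $e_{12}(\mathbb Z)$ is $e_{12}(\mathbb Z)$. So $\phi$ preserves this infinite cyclic group, and $q+dr'=\pm(q+dr)$. Both $q+dr'$ and $q+dr$ are positive. Hence $r=r'\in S$. ∎
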